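\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Divergence Theorems for Products of Fourier Series\\ Summed over Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a convex body $\Omega\subset\R^2$, the product of two one-dimensional Fourier series has the partial sums
\[
\sum_{(m_1,m_2)\in\lambda\Omega}\hat f_1(m_1)\hat f_2(m_2)e^{2\pi i(m_1+m_2)x}.
\]
The corresponding bilinear multiplier is known to be bounded when $\Omega$ is a polygon or has a $C^2$ boundary of positive curvature. We prove that the analogue of Carleson's theorem fails in both classes. For a Baire generic $C^2$ body of positive curvature, there are two continuous functions with uniformly convergent Fourier series for which these sums are unbounded at every point. Such bodies may be taken $C^\infty$ and arbitrarily close to the disc in $C^3$. The same divergence occurs for explicit parallelograms, so Fefferman's theorem on polygonal summation has no bilinear counterpart. Finally, we exhibit a smooth convex body of positive curvature in $\R^3$ whose trilinear multiplier satisfies no $L^p$ estimates.
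\end{abstract}

\section{Introduction}

L. Grafakos and X. Li show in \cite{GL1} that the characteristic function of the disc is a bounded bilinear multiplier on the real line. That is, if $e(t)=e^{2\pi it}$ and $\Omega$ is the unit disc, then
\[
T^\Omega_\lambda(f_1,f_2)(x)=\int_{\lambda\Omega}\hat f_1(\xi_1)\hat f_2(\xi_2)\,e(x(\xi_1+\xi_2))\,d\xi
\]
maps $L^{p_1}(\R)\times L^{p_2}(\R)$ to $L^p(\R)$ whenever $\frac1{p_1}+\frac1{p_2}=\frac1p$ and $2<p_1,p_2,p'<\infty$. It follows that for functions on $\T=\R/\Z$ the partial sums
\[
S^\Omega_\lambda(f_1,f_2)(x)=\sum_{m\in\lambda\Omega\cap\Z^2}\hat f_1(m_1)\hat f_2(m_2)\,e(x(m_1+m_2))
\]
converge to $f_1f_2$ in norm as $\lambda\to\infty$. The exact range of exponents for the disc is found in \cite{GL2}. The estimates above also hold for convex polygons, by the theorem of M. Lacey and C. Thiele \cite{LT}. They hold for convex sets with $C^2$ boundary of positive curvature by the methods of C. Muscalu \cite{Mu1} and of \cite{GL1}; see the introduction of \cite{ST}.

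Our subject is pointwise convergence, which is governed by the maximal operators
\[
S^\Omega_*=\sup_{\lambda>0}|S^\Omega_\lambda|,\qquad T^\Omega_*=\sup_{\lambda>0}|T^\Omega_\lambda|.
\]
Several results point toward a positive answer. Rectangles with sides parallel to the axes are covered by the Carleson--Hunt theorem \cite{Ca,Hunt}. For every convex polygon, C. Fefferman's theorem \cite{Fe2} sums the double series of $f_1(x)f_2(y)$ at almost every $(x,y)$, although it says nothing about the diagonal $x=y$. C. Muscalu, T. Tao, and C. Thiele \cite{MTT2} bound the maximal operator of the sectors $\{\xi_1<\xi_2<\lambda\}$. K. Jotsaroop and S. Shrivastava \cite{JS} bound the maximal bilinear Bochner--Riesz means of every positive order when $2\le p_1,p_2<\infty$. The pointwise problem for sharp truncations is discussed by C. Benea, F. Bernicot, V. Lie, and M. Vitturi in \cite{BBLV}. For the disc, they report no nontrivial result in either direction.

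We show that almost everywhere convergence fails, in general, both for polygons and for smooth bodies of positive curvature. The statements use three definitions.

\begin{definition}
A convex body is a compact convex set $\Omega$ with the origin in its interior. Its gauge $\rho$ is defined by $\lambda\Omega=\{\rho\le\lambda\}$. In the plane we put $r(\theta)=\rho(\cos\theta,\sin\theta)$, and convergence of bodies in $C^k$ means convergence of the functions $r$ in $C^k$. We write $\K$ for the space of planar convex bodies with $C^2$ boundary of positive curvature. Thus $\K$ is the open subset $\{r>0,\ r+r''>0\}$ of $C^2(\R/2\pi\Z)$.
\end{definition}

\begin{definition}
Let $U(\T)$ be the completion of the trigonometric polynomials in the norm
\[
\|f\|_U=\sup_{L}\ \sup_{x\in\T}\Big|\sum_{m\in L}\hat f(m)e(mx)\Big|,
\]
where $L$ runs over bounded intervals. Its elements are continuous and have uniformly convergent Fourier series. A planar convex body $\Omega$ is \emph{divergent} if there are $f_1,f_2\in U(\T)$ such that
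\[
\limsup_{\lambda\to\infty}|S^\Omega_\lambda(f_1,f_2)(x)|=\infty\qquad\text{for every }x\in\T.
\]
\end{definition}

\begin{definition}
An operator $T$ acting on $n$ Schwartz functions satisfies no $L^p$ estimates if the inequality $\|T(f_1,\dots,f_n)\|_p\le C\prod_j\|f_j\|_{p_j}$, with $1/p=\sum_j1/p_j$, fails for all $p_1,\dots,p_n\in[1,\infty]$ and all $C$.
\end{definition}

Our main result is

\begin{theorem}\label{T1}
The divergent bodies in $\K$ form a dense $G_\delta$ subset of $\K$, and those with $C^\infty$ boundary are already dense. For every divergent body $\Omega$, the operator $T^\Omega_*$ satisfies no $L^p$ estimates.
\end{theorem}

Near particular bodies one can perturb in a finer topology. Throughout the paper,
\[
h_0(t)=\exp(1/t)\quad(t<0),\qquad h_0(t)=0\quad(t\ge0).
\]

\begin{theorem}\label{T2}
The unit disc is a limit in $C^3$ of divergent bodies with $C^\infty$ boundary of positive curvature. Moreover, for all small $\epsilon>0$, the set
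\[
E_\epsilon=\{\xi\in\R^2:\ \xi_1^2-\xi_1\xi_2+\xi_2^2\le3+\epsilon h_0(\xi_1+\xi_2)\}
\]
is a divergent body with $C^\infty$ boundary of positive curvature.
\end{theorem}

The next result concerns bodies with corners.

\begin{theorem}\label{T3}
Let $\Omega$ be a convex polygon with the origin in its interior. Suppose that some vertex $v$ lies on a side whose normal vector $\alpha$ satisfies
\begin{equation}\label{res}
v_1\alpha_1^2+v_2\alpha_2^2=0.
\end{equation}
Then $\Omega$ is divergent. So is the truncated disc $\{\xi_1^2+\xi_2^2\le2,\ |\xi_2|\le1\}$.
\end{theorem}

For example, $v=\alpha=(1,-1)$ shows that the sums over the parallelograms $|m_1-m_2|\le2\lambda$, $|m_2|\le\lambda$ can diverge everywhere. The sides here have the same two directions as those of the sectors treated in \cite{MTT2}. The difference is that both sides now move with $\lambda$.

The trilinear Hilbert transform with slopes $1,2,3$ is now known to satisfy $L^p$ estimates \cite{OAI,Hu}. One may therefore ask whether the theorem on planar bodies of positive curvature extends to three functions. Our last result shows that it does not, even without a supremum. For $\xi\in\R^3$, put $\xi_4=-\xi_1-\xi_2-\xi_3$ and $P_k(\xi)=\sum_{j=1}^4\xi_j^k$.

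\begin{theorem}\label{T4}
For all small $\epsilon>0$, the set $\Omega_\epsilon=\{\xi\in\R^3:P_2(\xi)\le1+\epsilon h_0(P_3(\xi))\}$ is a convex body with $C^\infty$ boundary of positive Gaussian curvature, and the operator
\[
T^{\Omega_\epsilon}(f_1,f_2,f_3)(x)=\int_{\Omega_\epsilon}\prod_{j=1}^3\hat f_j(\xi_j)e(x\xi_j)\,d\xi
\]
satisfies no $L^p$ estimates.
\end{theorem}

\subsection{Open Questions}

We do not decide the case of the disc itself. Our examples need a boundary point at which a certain function vanishes to different orders on the two sides, or to infinite order without vanishing identically. Neither can happen on a real analytic curve. What Theorem \ref{T2} does show is that no proof of convergence for the disc can be stable under small $C^3$ perturbations of the boundary.

\begin{question}
Does $T^\Omega_*$ satisfy some $L^p$ estimate when $\partial\Omega$ is real analytic?
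\end{question}

\begin{question}
Does $T^\Omega_*$ satisfy some $L^p$ estimate for every polygon in which \eqref{res} never holds?
\end{question}

\subsection{Method of Proof and Organization}

Quadratic chirps were used by Fefferman \cite{Fe1} to make rectangular sums diverge. Muscalu, Tao, and Thiele \cite{MTT1} used them to show that the maximal operator of the degenerate sectors $\{\xi_1+\xi_2<0,\ \xi_2<\lambda\}$ is unbounded. Muscalu \cite{Mu2} and R. Kesler \cite{Ke} reached non-degenerate hyperplanes by choosing chirp rates $v_j$ with $\sum v_j\alpha_j=\sum v_j\alpha_j^2=0$, which requires at least three functions. Condition \eqref{res} is the second of these relations. We do not need the first, because the supremum in $\lambda$ absorbs the linear part of the phase.

For curved boundaries we use chirps with phase $\xi^\kappa$, where the real exponent $\kappa$ is fitted to the curvature. By homogeneity, for every $x$ in an interval there is a $\lambda$ for which the phase of $S^\Omega_\lambda$ has a saddle at the same point of the rescaled boundary. The partial sum then reduces to a singular integral $\int e(Mth(t))\,dt/t$ along the boundary, where $h$ measures the distance to a level curve of the phase through the saddle. This integral is large if the boundary follows the level curve on one side only. Such a loss of cancellation is familiar from Hilbert transforms along flat curves \cite{NW}.

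\S2 gives a criterion for divergence.

\S3 proves Theorems \ref{T1} and \ref{T2}.

\S4 proves Theorem \ref{T3}.

\S5 proves Theorem \ref{T4}.

\subsection{Notation}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. The constants may depend on the body and on the charts and cutoffs chosen for it. They never depend on $x$ or on the large parameters $M$ and $N$. The superscript $\Omega$ is omitted when the body is fixed.

\section{A Criterion for Divergence}

\subsection{Reduction to Trigonometric Polynomials}

\begin{lemma}\label{L1}
For a planar convex body $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is divergent.
\item[(b)] For every $K$ there are trigonometric polynomials with $\|f_1\|_U,\|f_2\|_U\le1$ and $S_*(f_1,f_2)>K$ on $\T$.
\item[(c)] There is an interval $I$ of positive length such that, for every $K$, there are trigonometric polynomials with $\|f_1\|_U,\|f_2\|_U\le1$ and $S_*(f_1,f_2)>K$ on $I$.
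\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a) and normalize $f_1,f_2$. By compactness of $\T$, there are finitely many values of $\lambda$ over which the maximum of $|S_\lambda(f_1,f_2)|$ exceeds $K$ everywhere. Replacing each $f_j$ by a long partial sum leaves these $S_\lambda$ unchanged and does not increase $\|f_j\|_U$. This gives (b), which implies (c).

Assume (c). We use a gliding hump. The horizontal and vertical sections of $\lambda\Omega$ are intervals, so
\begin{equation}\label{triv1}
|S_\lambda(f_1,f_2)|\le\min\big\{\|\hat f_1\|_{\ell^1}\|f_2\|_U,\ \|f_1\|_U\|\hat f_2\|_{\ell^1}\big\}.
\end{equation}
Since $|\hat f(m)|\le\|f\|_U$, we also have
\begin{equation}\label{triv2}
|S_\lambda(f_1,f_2)|\le\#(\lambda\Omega\cap\Z^2)\,\|f_1\|_U\|f_2\|_U.
\end{equation}
Let $I_1,I_2,\dots$ be translates of $I$ that cover each point of $\T$ infinitely often. Condition (c) holds for each of them. Put $F^0_1=F^0_2=0$ and $\epsilon_1=1/2$.

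Suppose the polynomials $F^{k-1}_j$ and the number $\epsilon_k\le1/2$ have been chosen, and let $B=\max_j\|\widehat{F^{k-1}_j}\|_{\ell^1}$. Take polynomials $g_1,g_2$ of norm at most one with
\[
\epsilon_k^2\,S_*(g_1,g_2)>k+1+(1+B)^2\quad\text{on }I_k,
\]
and set $F^k_j=F^{k-1}_j+\epsilon_kg_j$. By \eqref{triv1}, $S_*(F^k_1,F^k_2)>k+1$ on $I_k$. As the $F^k_j$ are polynomials, the supremum may be restricted to $\lambda\le\lambda_k$ for some finite $\lambda_k$. Choose $0<\epsilon_{k+1}\le\epsilon_k/2$ with $4\epsilon_{k+1}\#(\lambda_k\Omega\cap\Z^2)\le1$.

The $F^k_j$ have norm at most one and converge in $U(\T)$ to functions $F_j$ with $\|F_j-F^k_j\|_U\le2\epsilon_{k+1}$. By \eqref{triv2},
\[
|S_\lambda(F_1,F_2)-S_\lambda(F^k_1,F^k_2)|\le1\qquad(\lambda\le\lambda_k).
\]
Hence $S_*(F_1,F_2)>k$ on $I_k$ for every $k$, and so $S_*(F_1,F_2)=\infty$ everywhere. The sums are bounded on bounded ranges of $\lambda$, so (a) follows.
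\end{proof}

\begin{lemma}\label{L2}
The divergent bodies in $\K$ form a $G_\delta$ set. If $\Omega$ is any divergent body, then $T^\Omega_*$ satisfies no $L^p$ estimates.
\end{lemma}

\begin{proof}
Fix $K$, and suppose that $\Omega$ admits polynomials $f_1,f_2$ as in Lemma \ref{L1}(b). Let $Z=\operatorname{supp}\hat f_1\times\operatorname{supp}\hat f_2$. The set $Z\cap\lambda\Omega$ is a right continuous step function of $\lambda$. Hence all its values are attained on a finite set $\Lambda\subset(0,\infty)$ disjoint from $\rho(Z)$.

A uniformly small change of $r$ does not change $Z\cap\lambda\Omega$ for $\lambda\in\Lambda$. The bodies that satisfy (b) for a given $K$ therefore form an open set, and the first claim follows.

Now fix a nonzero Schwartz function $\varphi$ with compact Fourier support, and let $F_j(x)=f_j(x)\varphi(\epsilon x)$ on $\R$. For small $\epsilon$ and all $\lambda\in\Lambda$,
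\[
T_\lambda(F_1,F_2)(x)=S_\lambda(f_1,f_2)(x)\,\varphi(\epsilon x)^2.
\]
Thus $\|T_*(F_1,F_2)\|_p\ge K\epsilon^{-1/p}\|\varphi^2\|_p$, whereas $\|F_j\|_{p_j}\le\epsilon^{-1/p_j}\|\varphi\|_{p_j}$. If $\Omega$ is divergent, $K$ is arbitrary.
\end{proof}

\subsection{Homogeneous Chirps}

For $\kappa\in\R$, define $\psi=\psi_\kappa$ on $(0,\infty)$ by
\[
\psi(1)=\psi'(1)=0,\qquad\psi''(u)=u^{\kappa-2}.
\]
For $\lambda,u>0$ we have
\begin{equation}\label{hom}
\psi(\lambda u)=\psi(\lambda)+\lambda\psi'(\lambda)(u-1)+\lambda^\kappa\psi(u).
\end{equation}
Indeed, the two sides have the same second derivative in $u$ and agree to first order at $u=1$. For $v\in\R^2$ with $v_1v_2<0$, and $\xi$ near $v$, set
\[
\Psi_{v,\kappa}(\xi)=v_1\psi(\xi_1/v_1)+v_2\psi(\xi_2/v_2).
\]

\begin{definition}
A Morse chart for $\Psi_{v,\kappa}$ is a smooth system of coordinates $(s,t)$ near $v$, vanishing at $v$, in which $\Psi_{v,\kappa}=st$ or $\Psi_{v,\kappa}=-st$.
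\end{definition}

Such a chart exists. Near $u=1$ we can write $\psi=\sigma^2$ with $\sigma$ smooth, $\sigma(1)=0$, and $\sigma'(1)\ne0$. We then take for $s$ and $t$ the sum and the difference of $|v_1|^{1/2}\sigma(\xi_1/v_1)$ and $|v_2|^{1/2}\sigma(\xi_2/v_2)$. When $\kappa=2$, this chart is affine. Exchanging $s$ and $t$, or changing the sign of either, gives another Morse chart.

We use two estimates of van der Corput \cite[Theorem 5.9 and Lemma 4.8]{Ti}. Let $\phi$ be a smooth real function on a bounded interval $L$.
\begin{enumerate}
\item[(V1)] If $0<\mu\le1$ and $|\phi''|\simeq\mu$, then $\sum_{m\in L}e(\phi(m))=O(|L|\mu^{1/2}+\mu^{-1/2})$.
\item[(V2)] If $\phi'$ is monotone and $|\phi'|\le1/2$, then $\sum_{m\in L}e(\phi(m))=\int_Le(\phi(y))\,dy+O(1)$.
\end{enumerate}

\begin{lemma}\label{L3}
Let $\Omega$ be a planar convex body, let $(s,t)$ be a Morse chart for $\Psi_{v,\kappa}$, and let $\delta>0$ be small. There are an interval $I$ and trigonometric polynomials $f^N_1,f^N_2$, $N\ge1$, with $\|f^N_j\|_U\lesssim1$ and the following property. For each $x\in I$ there are a number $M\simeq N$ and a real function $\chi$ supported in $(-\delta,\delta)^2$, with $\|\chi\|_{C^2}\lesssim1$ and $\chi(0,0)\simeq1$, such that
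\[
\Big|M\iint_\Omega\chi(s,t)\,e(Mst)\,ds\,dt\Big|\lesssim1+S_*(f^N_1,f^N_2)(x).
\]
Here $\Omega$ is identified near $v$ with its image in the chart.
\end{lemma}

\begin{proof}
Choose $0<\eta<1/2$ so small that $|\psi'|\le1/4$ on $[1-\eta,1+\eta]$. Let $a$ be a smooth real function supported in this interval and equal to $1$ on $[1-\frac\eta2,1+\frac\eta2]$. Define
\[
\phi_j(y)=xy-Nv_j\psi\Big(\frac y{Nv_j}\Big),\qquad
w_j(y)=a\Big(\frac y{Nv_j}\Big)e(\phi_j(y)),\qquad
f^N_j(x)=N^{-1/2}\sum_{m\in\Z}w_j(m).
\]
The function $w_j$ is supported in an interval of length $O(N)$ on which $|\phi_j''|\simeq1/N$, and its amplitude has total variation $O(1)$. By (V1) and summation by parts, $\|f^N_j\|_U\lesssim1$.

Let $I=\psi'([1-\frac\eta2,1+\frac\eta2])$, and fix $x=\psi'(\lambda)\in I$. Then $\phi_j'$ is monotone and $|\phi_j'|\le1/2$ on the interval supporting $w_j$. By (V2) and summation by parts,
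\[
\sum_{m\in L}w_j(m)=\int_Lw_j(y)\,dy+O(1)
\]
uniformly over all intervals $L$. We apply this first to the sum in $m_1$, for each of the $O(N)$ relevant values of $m_2$. We then apply it to the sum in $m_2$, for each $y_1$ in an interval of length $O(N)$. Both steps are allowed because the sections of $N\lambda\Omega$ are intervals. The result is
\[
S_{N\lambda}(f^N_1,f^N_2)(x)=\frac1N\int_{N\lambda\Omega}w_1(y_1)w_2(y_2)\,dy+O(1).
\]
Substitute $y=N\lambda\xi$. Since $x=\psi'(\lambda)$, identity \eqref{hom} gives
\[
\phi_j(N\lambda\xi_j)=Nv_j\big(\lambda x-\psi(\lambda)\big)-N\lambda^\kappa v_j\psi(\xi_j/v_j).
\]
The first term does not depend on $\xi$. With $M=N\lambda^\kappa$, we obtain
\[
|S_{N\lambda}(f^N_1,f^N_2)(x)|=\lambda^{2-\kappa}\Big|M\int_\Omega a\Big(\frac{\lambda\xi_1}{v_1}\Big)a\Big(\frac{\lambda\xi_2}{v_2}\Big)e\big(-M\Psi_{v,\kappa}(\xi)\big)\,d\xi\Big|+O(1).
\]
The amplitude equals $1$ at $v$. If $\eta$ is small enough, it is supported where $|s|,|t|<\delta$. Let $\chi$ be its product with the absolute value of the Jacobian $\partial\xi/\partial(s,t)$. Since $\chi$ is real, the sign of the phase does not affect the modulus of the integral.
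\end{proof}

\subsection{Main Contribution}

For a measurable real function $h$ on $(-\delta,\delta)$ and $M>1/\delta$, put
\[
J^\pm_h(M)=\int_{1/M<\pm t<\delta}e(Mth(t))\,\frac{dt}t,\qquad J_h=J^+_h+J^-_h.
\]
Decreasing $\delta$ changes these quantities by $O(1)$.

\begin{lemma}\label{L4}
Let $0<\delta\le1$. Suppose that $\chi$ is supported in $(-\delta,\delta)^2$, that $\|\chi\|_{C^2}\le B$, and that $|h(t)|\le B|t|$. Then, for each choice of sign,
\[
M\int_{0<\pm t<\delta}\int_{s\le h(t)}\chi(s,t)\,e(Mst)\,ds\,dt=\frac{\chi(0,0)}{2\pi i}\,J^\pm_h(M)+O_B(1).
\]
\end{lemma}

\begin{proof}
The region $|t|\le1/M$ contributes $O_B(1)$. For $|t|>1/M$, two integrations by parts in $s$ give
\[
M\int_{s\le h(t)}\chi(s,t)e(Mst)\,ds=\frac{\chi(h(t),t)\,e(Mth(t))}{2\pi it}+O_B\Big(\frac1{Mt^2}\Big).
\]
The error has integral $O_B(1)$ over $|t|>1/M$, and $\chi(h(t),t)=\chi(0,0)+O_B(|t|)$.
\end{proof}

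\begin{lemma}\label{L5}
The following hold as $M\to\infty$.
\begin{enumerate}
\item[(a)] If $h(t)=0$ for small $\pm t>0$, then $J^\pm_h(M)=\pm\log M+O(1)$.
\item[(b)] If $th(t)$ agrees for small $\pm t>0$ with a smooth function vanishing at $0$ to exact order $n\ge2$, then $J^\pm_h(M)=\pm(1-\frac1n)\log M+O(1)$.
\item[(c)] If $h=ch_0$ near $0$ with $c\ne0$, then $J_h(M)=\log\log M+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\delta$ small. Part (a) is then immediate. Write $g(t)=th(t)$.

For (b), use $e(Mg(t))=1+O(M|t|^n)$ on $1/M<|t|<M^{-1/n}$. This gives the main term with error $O(1)$. On the remaining range, $1/(tg'(t))$ is $O(|t|^{-n})$ and has derivative $O(|t|^{-n-1})$. One integration by parts shows that this range contributes $O(1)$.

For (c), we split the negative values of $t$ into three ranges. If $1/M<|t|<1/\log M$, then $|Mg(t)|\le|ct|$, so this range contributes $-\log M+\log\log M+O(1)$. The range $1/\log M\le|t|\le2/\log M$ contributes $O(1)$. If $|t|>2/\log M$, then $tg'(t)=c(t-1)\exp(1/t)$ is monotone and has modulus at least $|c|M^{-1/2}$. Integration by parts bounds this last contribution by $O(M^{-1/2})$. Adding $J^+_h(M)=\log M+O(1)$ finishes the proof.
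\end{proof}

Lemmas \ref{L3} and \ref{L4}, together with Lemma \ref{L1}(c), now give

\begin{prop}\label{P1}
Suppose that, in a Morse chart for some $\Psi_{v,\kappa}$, the convex body $\Omega$ is given near $v$ by $s\le h(t)$, where $h(t)=O(|t|)$. If $|J_h(M)|\to\infty$ as $M\to\infty$, then $\Omega$ is divergent.
\end{prop}

\section{Divergence for Bodies of Positive Curvature}

In this section $\Omega\in\K$ has $C^\infty$ boundary, and $\gamma$ denotes a smooth regular parametrization of $\partial\Omega$ with $\gamma(0)=v$. We first show that high order contact with a level curve of the phase permits a small divergent perturbation.

\begin{lemma}\label{L6}
Suppose that $v_1v_2<0$ and $\Psi_{v,\kappa}(\gamma(\tau))=O(|\tau|^{k+2})$ for some $\kappa$ and some integer $k\ge2$. Then $\Omega$ is a limit in $C^k$ of divergent bodies in $\K$ with $C^\infty$ boundary.
\end{lemma}

\begin{proof}
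Take a Morse chart. One of the two coordinates, which we call $t$, has nonzero derivative along $\gamma$ at $0$. After changing the sign of $s$ if necessary, $\Omega$ is given near $v$ by $s\le h(t)$ with $h$ smooth. The hypothesis says that $th(t)=O(|t|^{k+2})$, so $h$ vanishes to order at least $k+1$ at $0$.

Let $b$ be a smooth function supported in $[-1,1]$ and equal to $1$ near $0$. For small $\epsilon>0$, replace the graph of $h$ in $\partial\Omega$ by the graph of
\[
\tilde h(t)=h(t)+b(t/\epsilon)\big(h_0(t)-h(t)\big).
\]
For $i\le k$ and $|t|\le\epsilon$, the $i$th derivative of $h_0-h$ is $O(\epsilon^{k+1-i})$. Hence $\|\tilde h-h\|_{C^k}=O(\epsilon)$. The new closed curve therefore has a smooth parametrization $\gamma_\epsilon$ that tends to $\gamma$ in $C^k$.

The polar angle has nonzero derivative along $\gamma$. By the inverse function theorem, $\gamma_\epsilon$ is a radial graph for small $\epsilon$, and the corresponding functions $r_\epsilon$ are smooth and tend to $r$ in $C^k$. Since $k\ge2$, eventually $r_\epsilon+r_\epsilon''>0$, so $\gamma_\epsilon$ bounds a body in $\K$. Finally, $\tilde h=h_0$ near $0$. This body is divergent by Proposition \ref{P1} and Lemma \ref{L5}(c).
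\end{proof}

\subsection{PART I: The General Case}

\begin{lemma}\label{L7}
There are $v\in\partial\Omega$ with $v_1>0>v_2$ and $\kappa\in\R$ such that $\Psi_{v,\kappa}(\gamma(\tau))=O(\tau^4)$.
\end{lemma}

\begin{proof}
Consider the continuous function
\[
R(\xi)=\xi_1(\partial_1\rho(\xi))^2+\xi_2(\partial_2\rho(\xi))^2
\]
on $\partial\Omega$, where Euler's identity gives $\xi\cdot\nabla\rho(\xi)=1$. At the boundary point on the positive $\xi_1$ axis we have $R=1/\xi_1>0$. At the boundary point on the negative $\xi_2$ axis we have $R=1/\xi_2<0$. Hence $R(v)=0$ for some $v\in\partial\Omega$ with $v_1>0>v_2$.

The tangent $d=\gamma'(0)$ is a nonzero multiple of $(\partial_2\rho(v),-\partial_1\rho(v))$. Therefore
\begin{equation}\label{null}
\frac{d_1^2}{v_1}=-\frac{d_2^2}{v_2}\ne0.
\end{equation}
Since $\psi(u)=\frac12(u-1)^2+\frac{\kappa-2}6(u-1)^3+O((u-1)^4)$,
\[
\Psi_{v,\kappa}(\gamma(\tau))=\frac{\tau^2}2\sum_{j=1}^2\frac{d_j^2}{v_j}
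+\tau^3\bigg[\frac12\sum_{j=1}^2\frac{d_j\gamma_j''(0)}{v_j}+\frac{\kappa-2}6\sum_{j=1}^2\frac{d_j^3}{v_j^2}\bigg]+O(\tau^4).
\]
By \eqref{null}, the quadratic term vanishes and
\[
\sum_{j=1}^2\frac{d_j^3}{v_j^2}=\frac{d_1^2}{v_1}\Big(\frac{d_1}{v_1}-\frac{d_2}{v_2}\Big).
\]
This number is nonzero, because the tangent line at $v$ does not pass through the origin. So there is a unique $\kappa$ for which the cubic term vanishes as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Bodies with $C^\infty$ boundary are dense in $\K$. By Lemma \ref{L7} and the case $k=2$ of Lemma \ref{L6}, each of them is a limit in $\K$ of divergent bodies with $C^\infty$ boundary. The remaining assertions are Lemma \ref{L2}.
\end{proof}

\subsection{PART II: The Disc and an Ellipse}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $v=(1,-1)$. For an odd integer $\kappa\ge3$,
\begin{equation}\label{odd}
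\kappa(\kappa-1)\Psi_{v,\kappa}(\xi)=\xi_1^\kappa+\xi_2^\kappa-\kappa(\xi_1+\xi_2).
\end{equation}
Put $t=\xi_1+\xi_2$. On the circle $\xi_1^2+\xi_2^2=2$ we have $\xi_1\xi_2=t^2/2-1$, and so
\[
\xi_1^5+\xi_2^5=t^5-5t^3\xi_1\xi_2+5t(\xi_1\xi_2)^2=5t-t^5/4.
\]
Consequently,
\begin{equation}\label{circle}
\Psi_{v,5}=-t^5/80\qquad\text{on the circle }\xi_1^2+\xi_2^2=2.
\end{equation}
Thus Lemma \ref{L6} applies to the disc of radius $\sqrt2$ with $k=3$. Divergence is invariant under dilation of the body, which proves the first statement.

Next let $Q(\xi)=\xi_1^2-\xi_1\xi_2+\xi_2^2$. Since $0\le h_0\le1$, we have $E_\epsilon\subset\{Q\le4\}$ for $\epsilon\le1$. For small $\epsilon$, the function $Q-3-\epsilon h_0(\xi_1+\xi_2)$ has positive definite Hessian on $\{Q\le5\}$, and it is negative at the origin. Hence $E_\epsilon$ is a convex body with $C^\infty$ boundary of positive curvature.

By \eqref{odd}, $\Psi_{v,3}=st$ with $s=(Q-3)/6$. Both $s$ and $t$ vanish at $v$, and $\nabla Q(v)=(3,-3)$, so $(s,t)$ is a Morse chart. In this chart $E_\epsilon=\{s\le\epsilon h_0(t)/6\}$. Proposition \ref{P1} and Lemma \ref{L5}(c) show that $E_\epsilon$ is divergent.
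\end{proof}

\section{Divergence for Bodies with Corners}

This section proves Theorem \ref{T3}.

\subsection{PART I: Polygons}

Let $v$ and $\alpha$ satisfy \eqref{res}. The line containing the side misses the origin, so $\alpha\cdot v\ne0$. If $v_1=0$, then \eqref{res} would give $\alpha_2=0$ and hence $\alpha\cdot v=0$. So $v_1\ne0$, and likewise $v_2\ne0$. Then \eqref{res} forces $v_1v_2<0$.

Take $\kappa=2$, so that
\[
\Psi_{v,2}(\xi)=\frac{(\xi_1-v_1)^2}{2v_1}+\frac{(\xi_2-v_2)^2}{2v_2}.
\]
By \eqref{res}, this function vanishes on the given side. We can therefore choose an affine Morse chart in which that side lies on the ray $\{s=0,\ t\ge0\}$ and $\Omega\subset\{s\le0\}$. The other side at $v$ enters the half-plane $s<0$. Hence, near $v$,
\[
\Omega=\{s\le0,\ t\ge\beta s\}\qquad\text{for some }\beta\in\R.
\]
For $\beta\ne0$, write $\ell(t)=t/\beta$. By Lemma \ref{L4}, the integral in Lemma \ref{L3} satisfies
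\[
M\iint_\Omega\chi(s,t)e(Mst)\,ds\,dt=\frac{\chi(0,0)}{2\pi i}\,D(M)+O(1),
\]
where $D$ is computed from Lemma \ref{L5} as follows.
\begin{itemize}
\item If $\beta=0$, the region is $\{t\ge0,\ s\le0\}$, and $D=J^+_0=\log M+O(1)$.
\item If $\beta>0$, the region is $\{s\le\min(0,\ell(t))\}$, and $D=J^+_0+J^-_\ell=\frac12\log M+O(1)$.
\item If $\beta<0$, the region is $\{t\ge0,\ \ell(t)\le s\le0\}$, and $D=J^+_0-J^+_\ell=\frac12\log M+O(1)$.
\end{itemize}
In each case $S_*(f^N_1,f^N_2)\gtrsim\log N$ on $I$ for large $N$. By Lemma \ref{L1}, $\Omega$ is divergent.

\subsection{PART II: The Truncated Disc}

Let $v=(1,-1)$ and $\kappa=5$. By \eqref{odd}, $\Psi_{v,5}=st$, where
\[
t=\xi_1+\xi_2,\qquad s=\tfrac1{20}\big(\xi_1^4-\xi_1^3\xi_2+\xi_1^2\xi_2^2-\xi_1\xi_2^3+\xi_2^4-5\big).
\]
We have $s(v)=0$ and $\nabla s(v)=(\frac12,-\frac12)$, so this is a Morse chart. By \eqref{circle}, the disc is given near $v$ by $s\le-t^4/80$. The half-plane $\xi_2\ge-1$ is given near $v$ by $s\le q(t)$, where $q$ is smooth and $q(t)=t/2+O(t^2)$.

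Their intersection is thus $\{s\le h(t)\}$, with $h(t)=-t^4/80$ for small $t\ge0$ and $h(t)=q(t)$ for small $t<0$. Lemma \ref{L5}(b), with $n=5$ and $n=2$, gives
\[
J_h(M)=\big(\tfrac45-\tfrac12\big)\log M+O(1).
\]
Proposition \ref{P1} completes the proof of Theorem \ref{T3}. \qed

\section{Unboundedness for Smooth Convex Bodies in $\R^3$}

\begin{proof}[Proof of Theorem \ref{T4}]
The quadratic form $P_2$ is positive definite, and $\Omega_\epsilon\subset\{P_2\le2\}$ for $\epsilon\le1$. For small $\epsilon$, the function $P_2-1-\epsilon h_0(P_3)$ has positive definite Hessian on $\{P_2\le3\}$ and is negative at the origin. This proves the geometric assertions.

Suppose that $T=T^{\Omega_\epsilon}$ maps $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^p$, where $1/p=\sum_{j=1}^31/p_j$.

\medskip
\noindent\emph{The case $p\ge1$.} Since $P_1=0$, Newton's identities give $P_5=\frac56P_2P_3$. Hence, with $\phi(u)=\frac65u^5-u^3$,
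\[
\sum_{j=1}^4\phi(\xi_j)=(P_2-1)P_3.
\]
Let $c=1/\sqrt{10}$ and $v=(c,-c,2c)$, so that $v_4=-2c$. Then $P_2(v)=1$ and $P_3(v)=0$. The gradients
\[
\nabla P_2(v)=2c\,(3,1,4),\qquad\nabla P_3(v)=-9c^2(1,1,0)
\]
are independent. So $s=P_2-1$ and $t=P_3$ extend to smooth coordinates $(s,t,z)$ centered at $v$, in which $\Omega_\epsilon=\{s\le\epsilon h_0(t)\}$.

For $1\le j\le4$, choose a smooth $a_j\ge0$ with $a_j(v_j)=1$ and with support in a small interval around $v_j$. Define
\[
\hat f_j(u)=N^{1/2}a_j(u)\,e(N\phi(u)).
\]
The function $\phi''(u)=6u(4u^2-1)$ is nonzero at each $v_j$. The second derivative test for oscillatory integrals therefore gives $|f_j|\lesssim1$. For $|x|\ge CN$ with $C$ large, two integrations by parts give $|f_j(x)|\lesssim N^{1/2}|x|^{-2}$. Thus $\|f_j\|_q\lesssim N^{1/q}$ for $1\le q\le\infty$. The assumed estimate and H\"older's inequality yield
\[
\Big|\int_\R T(f_1,f_2,f_3)f_4\,dx\Big|\lesssim N.
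\]
On the other hand, let $\chi\ge0$ be the product of $\prod_{j=1}^4a_j(\xi_j)$ with the absolute value of the Jacobian. Applying Lemma \ref{L4} for each fixed $z$, we find
\begin{align*}
\int_\R T(f_1,f_2,f_3)f_4\,dx
&=N^2\iiint_{s\le\epsilon h_0(t)}\chi(s,t,z)\,e(Nst)\,ds\,dt\,dz\\
&=\frac N{2\pi i}\,J_{\epsilon h_0}(N)\int\chi(0,0,z)\,dz+O(N).
\end{align*}
The last integral is positive. By Lemma \ref{L5}(c), the right side has modulus $\gtrsim N\log\log N$ for large $N$, which is a contradiction.

\medskip
\noindent\emph{The case $p<1$.} Let $w$ be the point of $\Omega_\epsilon$ at which $\xi_1+\xi_2+\xi_3$ is largest. The norm of a multiplier is unchanged by translating and dilating its symbol. As $A\to\infty$, the characteristic functions of $A(\Omega_\epsilon-w)$ converge almost everywhere to that of $\{\xi_1+\xi_2+\xi_3<0\}$.

By dominated convergence and Fatou's lemma, the negative frequency part of $f_1f_2f_3$ must then lie in $L^p$ for all Schwartz functions $f_j$. When each $f_j$ is $\exp(-x^2)$, this part has modulus comparable to $1/|x|$ at infinity, and so it is not in $L^p$.
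\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BBLV} C. Benea, F. Bernicot, V. Lie, and M. Vitturi. The non-resonant bilinear Hilbert--Carleson operator. arXiv:2106.09697.

\bibitem{Ca} L. Carleson. On convergence and growth of partial sums of Fourier series. \emph{Acta Math.}, 116:135--157, 1966.

\bibitem{Fe1} C. Fefferman. On the divergence of multiple Fourier series. \emph{Bull. Amer. Math. Soc.}, 77:191--195, 1971.

\bibitem{Fe2} C. Fefferman. On the convergence of multiple Fourier series. \emph{Bull. Amer. Math. Soc.}, 77:744--745, 1971.

\bibitem{GL1} L. Grafakos and X. Li. The disc as a bilinear multiplier. \emph{Amer. J. Math.}, 128:91--119, 2006.

\bibitem{GL2} L. Grafakos and X. Li. On the bilinear ball multiplier. arXiv:2612.39957.

\bibitem{Hu} B. Hu. Sparse domination and an extended $L^p$ range for the trilinear Hilbert transform. arXiv:2610.39096.

\bibitem{Hunt} R. A. Hunt. On the convergence of Fourier series. In \emph{Orthogonal Expansions and their Continuous Analogues}, pages 235--255. Southern Illinois Univ. Press, 1968.

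\bibitem{JS} K. Jotsaroop and S. Shrivastava. Maximal estimates for bilinear Bochner--Riesz means. \emph{Adv. Math.}, 395:108100, 2022.

\bibitem{Ke} R. M. Kesler. Unboundedness theorems for symbols adapted to large subspaces. arXiv preprint, 2016.

\bibitem{LT} M. Lacey and C. Thiele. $L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$. \emph{Ann. of Math.}, 146:693--724, 1997.

\bibitem{Mu1} C. Muscalu. \emph{$L^p$ estimates for multilinear operators given by singular symbols}. PhD thesis, Brown University, 2000.

\bibitem{Mu2} C. Muscalu. Some remarks on the $n$-linear Hilbert transform for $n\ge4$. \emph{Math. Res. Lett.}, 21, 2014.

\bibitem{MTT1} C. Muscalu, T. Tao, and C. Thiele. A counterexample to a multilinear endpoint question of Christ and Kiselev. \emph{Math. Res. Lett.}, 10:237--246, 2003.

\bibitem{MTT2} C. Muscalu, T. Tao, and C. Thiele. The Bi-Carleson operator. \emph{Geom. Funct. Anal.}, 16:230--277, 2006.

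\bibitem{NW} A. Nagel and S. Wainger. Hilbert transforms associated with plane curves. \emph{Trans. Amer. Math. Soc.}, 223:235--252, 1976.

\bibitem{OAI} OpenAI. An $L^3$ bound for the trilinear Hilbert transform. Preprint, github.com/openai/math, 2026.

\bibitem{ST} O. Saari and C. Thiele. Paraproducts for bilinear multipliers associated with convex sets. arXiv:2102.10305.

\bibitem{Ti} E. C. Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}. Second edition, revised by D. R. Heath-Brown. Oxford Univ. Press, 1986.

\end{thebibliography}
\end{document}
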